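\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rsup}{\mathcal{R}_{\mathrm{sup}}}
\newcommand{\rsum}{\rho_{\mathrm{sum}}}

\begin{document}

\title{The Price of Superposition in\\ Secure Multilevel Diversity Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multilevel diversity coding, independent sources of decreasing priority are stored by $L$ encoders, and each decoder recovers a prescribed number of the leading sources from a subset of the outputs. Encoding the sources separately (superposition coding) is known to be optimal for fully symmetrical systems, even when any $N$ outputs must reveal nothing, and to be suboptimal for some small asymmetrical systems. This paper determines how much superposition coding can lose over all access structures. The worst-case loss is a factor of $(1+o(1))\ln(L-N)$, both for the sum rate and for the entire admissible rate region. Over systems with $K$ sources, the supremum of the loss is exactly $K$. The lower bounds come from explicit linear codes that nearly meet the cut-set bound by aligning the interference between sources, as in private information retrieval. It is then shown that there is no loss at all when the number of recovered sources is governed by the rank function of a matroid. The known optimality theorems for symmetrical systems are the case of a uniform matroid.
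\end{abstract}

\section{Introduction}

Multilevel Diversity Coding (MDC) is a model of distributed storage for data with priorities. Independent sources $S_1,\ldots,S_K$, listed from the most to the least important, are stored by $L$ encoders. An \emph{access structure} specifies, for each set of encoders, how many of the leading sources must be recoverable from that set. In Secure MDC (S-MDC), the outputs of any $N$ encoders must in addition be independent of the sources. The simplest strategy is \emph{superposition coding}, in which each source has its own code and each encoder stores the concatenation of its $K$ pieces.

Whether this strategy is good has been the central question about MDC since the work of Roche \cite{Roche} and Yeung \cite{Yeung}. The positive answers concern the \emph{symmetrical} system, in which every $N+k$ encoders recover the first $k$ sources. For $N=0$, superposition coding attains the minimum sum rate \cite{RYH} (see also \cite{PET}) and the entire admissible rate region \cite{YZ}, which was later described explicitly in \cite{GY}. Balasubramanian, Ly, Li, Liu and Miller \cite{BLLLM} introduced the secure symmetrical system, proved optimality for the sum rate, and conjectured it for the entire region. Jiang, Marukala and Liu \cite{JML} proved that conjecture.

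Much less is known without symmetry. Yeung \cite{Yeung} already gave a system in which coding across sources helps. Mohajer, Tian and Diggavi \cite{MTD} solved the asymmetrical problem with three encoders, and Li, Weber and Walsh \cite{LWW} classified many small systems by computer. Superposition coding can also fail when the sources have different secrecy thresholds, because one source can then serve as a key for another \cite{GTLY,Sliding}. These results show that a loss occurs. To our knowledge, they leave open how large it can be for general access structures, and even whether it is bounded by an absolute constant.

This paper answers the question. Over all access structures, the largest factor by which superposition coding can increase the required rates is
\[
(1+o(1))\ln(L-N)\qquad\text{as }L-N\to\infty,
\]
uniformly in $N$. The result is new to us already for classical MDC, where $N=0$. The upper bound places the admissible rate region of every S-MDC system within this factor of an explicit polyhedron. The lower bound holds for systems that are invariant under translations of the data-carrying encoders, so a large symmetry group does not protect superposition coding. A property that does protect it is the matroid exchange property. We show that superposition coding attains the entire admissible rate region whenever the recovery thresholds refer to the rank in a matroid rather than to the number of encoders.

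Sec.~\ref{sec:single} treats one source with an arbitrary access structure, which identifies the superposition rate region. Sec.~\ref{sec:multi} states and proves the results for several sources, and Sec.~\ref{sec:con} discusses them. The appendices contain the entropy bounds and an extension to layered multicast over general networks.

\section{Secure Single-Level Diversity Coding}\label{sec:single}

\subsection{Problem Statement}

Fix integers $0\le N<L$, and put $\Omega:=\{1,\ldots,L\}$ and $m:=L-N$. For a vector $R$ and a set $D$, write $R(D):=\sum_{l\in D}R_l$. Entropies and $\log$ are in base two. An \emph{access family} is a nonempty family $\cU$ of subsets of $\Omega$ that is closed under taking supersets and whose members all have more than $N$ elements.

Let $S$ be a discrete memoryless source on a finite alphabet. A code of block length $n$ consists of encoders $X_l=e_l(S^n,\kappa)\in\{1,\ldots,M_l\}$, $l\in\Omega$, and a decoder $d_U$ for each $U\in\cU$. The key $\kappa$ is independent of the source, may have any finite size, and is known only to the encoders. Write $X_U:=(X_l:l\in U)$. A tuple $R=(R_1,\ldots,R_L)\ge0$ is \emph{admissible} if, for every $\epsilon>0$ and all large $n$, some code satisfies:
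\begin{itemize}
\item (Rate) $\frac1n\log M_l\le R_l+\epsilon$ for all $l\in\Omega$;
\item (Reconstruction) $\Pr\{d_U(X_U)\ne S^n\}\le\epsilon$ for all $U\in\cU$;
\item (Perfect secrecy) $X_A$ is independent of $S^n$ whenever $|A|\le N$.
\end{itemize}

\subsection{Main Results}

Call $D$ a \emph{residual set} of $\cU$ if $D=U\setminus A$ for some $U\in\cU$ and some $A\subseteq U$ with $|A|=N$. Every residual set has between $1$ and $m$ elements. Define
\[
\cP(\cU,H):=\{R\ge0:\ R(D)\ge H\text{ for every residual set $D$ of }\cU\}.
\]

\begin{lemma}\label{lem:single}
Every admissible tuple lies in $\cP(\cU,H(S))$.
\end{lemma}

This is the usual cut-set bound, and it is proved in Appendix~\ref{app:entropy}. It is known to be tight when $N=0$ \cite{ACLY} and when $\cU$ is a threshold family \cite[Th.~1]{BLLLM}. We need it for every family.

\begin{theorem}\label{thm:single}
For every access family $\cU$, the admissible rate region is $\cP(\cU,H(S))$.
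\end{theorem}

The proof applies the standard masking technique for wiretap networks \cite{OW,CY} separately to each horizontal slice of the rate tuple.

\subsection{Proof of Theorem~\ref{thm:single}}

Fix a prime $q>L$ and let $v_l:=(1,l,\ldots,l^{N-1})\in\F_q^N$. Any $N$ of these vectors are linearly independent. When $N=0$, all the masks below are zero.

Let $R\in\cP(\cU,H(S))$ and $\epsilon>0$, and put
\[
\tau_l:=\left\lceil \frac{n(R_l+\epsilon/2)}{\log q}\right\rceil,\qquad
\mu:=\left\lceil \frac{n(H(S)+\epsilon/4)}{\log q}\right\rceil .
\]
Compress $S^n$ into $W\in\F_q^\mu$ with a fixed-length source code whose error probability vanishes. For $j=1,\ldots,\tau_l$, encoder $l$ stores
\[
\langle c_{lj},W\rangle+\langle v_l,\kappa_j\rangle ,
\]
where the keys $\kappa_j$ are independent and uniform on $\F_q^N$, and the vectors $c_{lj}\in\F_q^\mu$ are chosen below. The rate constraints hold for large $n$. The masks seen by at most $N$ encoders are independent and uniform, so secrecy is perfect for every choice of the $c_{lj}$.

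Choose the $c_{lj}$ independently and uniformly, and fix $U\in\cU$. Let $U_j:=\{l\in U:\tau_l\ge j\}$, and let $A$ consist of $N$ elements of $U$ with the largest $\tau_l$. The linear relations among $(v_l:l\in U_j)$ form a space of dimension $\max\{|U_j|-N,0\}=|U_j\setminus A|$. Applying a basis of these relations to the $j$th stored symbols cancels $\kappa_j$. In total, the decoder obtains
\[
\sum_j|U_j\setminus A|=\tau(U\setminus A)\ge \frac{n(H(S)+\epsilon/2)}{\log q}
\]
linear functions of $W$, and their coefficient vectors are independent and uniform. They fail to determine $W$ with probability at most $q^{\mu-\tau(U\setminus A)}$, which tends to zero. For large $n$, one choice of the $c_{lj}$ therefore works for all $U\in\cU$. With Lemma~\ref{lem:single}, this proves the theorem. \qed

\section{Secure Multilevel Diversity Coding}\label{sec:multi}

\subsection{Problem Statement}

An $(L,N)$ \emph{S-MDC system} consists of independent discrete memoryless sources $S_1,\ldots,S_K$, not all constant, and access families
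\[
\cU_1\supseteq\cU_2\supseteq\cdots\supseteq\cU_K .
\]
The number $K$ is arbitrary. Write $H_k:=H(S_k)$ and $\sigma_k:=H_1+\cdots+H_k$, with $\sigma_0:=0$, and let $S_{[k]}^n:=(S_1^n,\ldots,S_k^n)$.

Each encoder now sees all the sources and the key. Admissibility is defined as before, with two changes. Every $U\in\cU_k$ must recover $S_{[k]}^n$ with error probability at most $\epsilon$, and $X_A$ must be independent of $S_{[K]}^n$ whenever $|A|\le N$. Let $\cR$ denote the admissible rate region. The symmetrical system of \cite{BLLLM} is given by $K=m$ and $\cU_k=\{U:|U|\ge N+k\}$.

Superposition coding uses a single-level code for each pair $(S_k,\cU_k)$, with independent keys. By Theorem~\ref{thm:single}, its rate region is the polyhedron
\[
\Rsup=\cP(\cU_1,H_1)+\cdots+\cP(\cU_K,H_K)\subseteq\cR .
\]
We measure its loss for the entire region and for the sum rate by
\[
\rho:=\inf\{\alpha\ge1:\ \alpha\cR\subseteq\Rsup\},\qquad
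\rsum:=\frac{\min_{R\in\Rsup}R(\Omega)}{\min_{R\in\cR}R(\Omega)} .
\]
Clearly $1\le\rsum\le\rho$.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $m=L-N\ge2$. Every $(L,N)$ S-MDC system satisfies
\begin{equation}\label{eq:upper}
\rsum\le1+\ln m,\qquad \rho\le\ln m+\ln(1+\ln m)+2 .
\end{equation}
Conversely, there is an absolute constant $C$ such that, for all $L$ and $N$ with $m\ge16$, some $(L,N)$ S-MDC system satisfies
\begin{equation}\label{eq:lower}
\rho\ge\rsum\ge\ln m-C(\ln\ln m)^2 .
\end{equation}
\end{theorem}

When the number of sources is fixed instead, the worst case is known exactly.

\begin{theorem}\label{thm:K}
Fix $K\ge1$ and $N\ge0$. Over all $L$ and all $(L,N)$ S-MDC systems with $K$ sources, the suprema of $\rho$ and of $\rsum$ both equal $K$.
\end{theorem}

Thus a joint code can store $K$ sources in essentially the space that one of them needs alone. The next theorem gives a class of systems in which joint coding gains nothing.

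\begin{theorem}\label{thm:matroid}
Let $\rk$ be the rank function of any matroid on $\Omega$ with $\rk(\Omega)\ge N+K$, and let
\[
\cU_k=\{U:\rk(U)\ge N+k\},\qquad k=1,\ldots,K.
\]
Then $\cR=\Rsup$ for all source entropies.
\end{theorem}

The matroid need not be representable. The choice $\rk(U)=|U|$ recovers the theorems of \cite{YZ} and \cite{JML}. Other choices describe asymmetrical systems. For example, if the encoders lie in racks $\Omega_1,\Omega_2,\ldots$ and at most $b_i$ encoders of rack $i$ count toward the threshold, then $\rk(U)=\sum_i\min\{|U\cap\Omega_i|,b_i\}$.

The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:K} both follow from one construction.

\begin{prop}\label{prop:code}
Let $a,d\ge1$, $1\le K\le\binom{2d}{d}$, and $0=s_0<s_1<\cdots<s_K=Z$ be integers. If $L-N\ge Z(a+1)^{2d}$, then some $(L,N)$ S-MDC system with $K$ sources has
\[
\rsum\ge\left(\frac{a}{a+1}\right)^{d}\ \sum_{k=1}^K\frac{s_k-s_{k-1}}{s_k}.
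\]
\end{prop}

The upper bounds and Theorem~\ref{thm:matroid} use the following lemma. Part (a) is \cite[Prop.~2]{BLLLM} for a general access structure. The proof is in Appendix~\ref{app:entropy}.

\begin{lemma}\label{lem:peel}
\begin{itemize}
\item[(a)] Consider a perfectly secret code with error probabilities at most $\epsilon$, and put $\delta:=1/n+\epsilon\max_k\log|\mathcal S_k|$, where $\mathcal S_k$ is the alphabet of $S_k$. If $|A|=N$ and $A\cup D\in\cU_k$, then
\[
H(X_D\mid X_A,S^n_{[k-1]})\ge nH_k+H(X_D\mid X_A,S^n_{[k]})-n\delta .
\]
\item[(b)] $\cR\subseteq\cP(\cU_k,\sigma_k)$ for every $k$.
\end{itemize}
\end{lemma}

\subsection{Proof of the Upper Bounds}\label{sec:upper}

Let $R\in\cR$. By Lemma~\ref{lem:peel}(b), $R\in\cP(\cU_k,H_k)$ for each $k$, so $KR\in\Rsup$. This gives $\rho\le K$, which is the upper bound in Theorem~\ref{thm:K}.

For \eqref{eq:upper}, regard the sources as consecutive intervals of $[0,\sigma_K]$, and spread the data at position $s$ over the encoders roughly in proportion to $R_l/s$. Call a continuous function $\varphi:[0,\infty)\to[0,1]$ \emph{covering} if, for all $j\le m$ and $\xi_1,\ldots,\xi_j\ge0$,
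\[
\xi_1+\cdots+\xi_j\ge1\quad\Longrightarrow\quad\varphi(\xi_1)+\cdots+\varphi(\xi_j)\ge1 .
\]
Given such a function, define
\begin{equation}\label{eq:alloc}
R_l^{(k)}:=\int_{\sigma_{k-1}}^{\sigma_k}\varphi(R_l/s)\,ds .
\end{equation}
Let $D$ be a residual set of $\cU_k$. Then $|D|\le m$, and $R(D)\ge\sigma_k$ by Lemma~\ref{lem:peel}(b). Hence $\sum_{l\in D}\varphi(R_l/s)\ge1$ for $0<s\le\sigma_k$, which gives $R^{(k)}(D)\ge H_k$. It follows that $\sum_kR^{(k)}\in\Rsup$.

\emph{The sum rate.} The function $\varphi(\xi)=\min\{1,\xi\}$ is covering. Put $T:=R(\Omega)$. Every $m$-subset of $\Omega$ is a residual set of $\cU_K$, and averaging over these subsets gives $\sigma_K\le mT/L$. Therefore
\[
\sum_kR^{(k)}(\Omega)\le\int_0^{mT/L}\min\{L,T/s\}\,ds=(1+\ln m)\,T .
\]

\emph{The entire region.} Put $\Lambda:=\ln m$ and $\theta:=1/(m(1+\Lambda))$, and take
\begin{equation}\label{eq:phi}
\varphi(\xi)=\min\left\{1,\ \frac{\max\{\xi-\theta,0\}}{1-m\theta}\right\}.
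\end{equation}
This function is covering: either some $\varphi(\xi_i)$ equals $1$, or
$\sum_i\varphi(\xi_i)\ge(1-j\theta)/(1-m\theta)\ge1$. The substitution $\xi=R_l/s$ and an integration by parts give
\[
\sum_kR_l^{(k)}\le R_l\int_0^\infty\frac{\varphi(\xi)}{\xi^2}\,d\xi
=\frac{R_l}{1-m\theta}\,\ln\frac{1-m\theta+\theta}{\theta}
\le R_l\Bigl(1+\frac1\Lambda\Bigr)\bigl(\Lambda+\ln(1+\Lambda)\bigr).
\]
Since $\ln(1+\Lambda)\le\Lambda$, the right side is at most $(\Lambda+\ln(1+\Lambda)+2)R_l$. Increasing a rate preserves membership in $\Rsup$, so \eqref{eq:upper} follows. \qed

\subsection{Proof of the Lower Bounds}

The idea is visible with two sources. Suppose that the encoder at position $(y_1,y_2)$ of a grid stores $S_1[y_1]+S_2[y_2]$, where $S_1[0]=S_2[0]=0$. Along a line of the grid one summand is constant, so all but one of the symbols on that line are useful for the other source. Every stored symbol thus serves both sources.

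Giving each source its own coordinate would make the grid exponentially large in $K$. We give each source a \emph{set} of coordinates instead, so that $O(\log K)$ coordinates suffice. Decoding by an alternating sum over a subcube comes from the private information retrieval scheme of Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS}. Sharing one interference symbol among many useful symbols is the device behind high-rate retrieval \cite{SRR}. We combine these two ideas and use them at many scales at once.

\begin{proof}[Proof of Proposition~\ref{prop:code}]
\emph{The access structure.} Set aside a set $G$ of $N$ encoders. Identify another $Z(a+1)^{2d}$ encoders with the elements $(z,y)$ of the group
\[
E:=\mathbb Z_Z\times\mathbb Z_{a+1}^{2d}.
\]
Any remaining encoders are idle. Choose distinct $d$-subsets $T_1,\ldots,T_K$ of $\{1,\ldots,2d\}$, put $n_k:=s_k-s_{k-1}$, and define
\begin{align*}
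I_k&:=\{s_{k-1},\ldots,s_k-1\}\subseteq\mathbb Z_Z,\\
Q_k&:=\{y\in\mathbb Z_{a+1}^{2d}:y_i=0\text{ for }i\notin T_k\},\\
D_k&:=\bigcup_{j\le k}I_j\times Q_j .
\end{align*}
The sets $I_j$ are disjoint, so $|D_k|=s_k(a+1)^d$. Let $\cU_k$ consist of the sets that contain $G\cup(D_k+e)$ for some $e\in E$. These are access families, and they are nested because $D_k\subseteq D_{k+1}$.

\emph{The sources.} Fix a prime $q>L$. One symbol of $S_k$ is an array of independent uniform elements of $\F_q$,
\[
S_k[i,\beta],\qquad 0\le i<n_k,\quad\beta\in\{1,\ldots,a\}^{T_k}.
\]
Hence $H_k=n_ka^d\log q$. Represent $z\in\mathbb Z_Z$ by an element of $\{0,\ldots,Z-1\}\subseteq\F_q$. For $\beta\in\{0,\ldots,a\}^{T_k}$, put
\[
P_k(z,\beta):=
\begin{cases}
\sum_{i=0}^{n_k-1}S_k[i,\beta]\,z^i&\text{if no entry of $\beta$ is zero},\\
0&\text{otherwise}.
\end{cases}
\]

\emph{The joint code.} The code acts on one symbol of each source at a time. Let $\kappa$ be uniform on $\F_q^N$, and let $v_l$ be as in the proof of Theorem~\ref{thm:single}. An encoder $l\in G$ stores $\langle v_l,\kappa\rangle$. An encoder $l=(z,y)\in E$ stores
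\[
Y(z,y)+\langle v_l,\kappa\rangle,\qquad\text{where}\quad Y(z,y):=\sum_{k=1}^KP_k(z,y_{T_k}).
\]
Idle encoders store a constant. Any $N$ masks are independent and uniform, so secrecy is perfect.

Consider a decoder that holds $G\cup(D_k+e)$, where $e=(z^\circ,y^\circ)$. It finds $\kappa$ from $G$ and removes the masks. Fix $j\le k$, $z\in I_j+z^\circ$ and $\beta\in\{1,\ldots,a\}^{T_j}$. For $J\subseteq T_j$, let $y^J$ agree with $\beta$ on $J$, with $0$ on $T_j\setminus J$, and with $y^\circ$ outside $T_j$. Then $y^J\in Q_j+y^\circ$, so the decoder knows $Y(z,y^J)$. We claim that
\begin{equation}\label{eq:cube}
\sum_{J\subseteq T_j}(-1)^{d-|J|}\,Y(z,y^J)=P_j(z,\beta).
\end{equation}
Indeed, for $j'\ne j$ there is a coordinate $i\in T_j\setminus T_{j'}$. The summand $P_{j'}$ of $Y$ does not depend on $y_i$, so its contributions from $J$ and $J\cup\{i\}$ cancel for every $J\not\ni i$. The summand $P_j$ vanishes unless $J=T_j$. This proves \eqref{eq:cube}.

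The decoder now knows the polynomial $P_j(\cdot,\beta)$, of degree less than $n_j$, at $n_j$ distinct points. It therefore recovers $S_j$ without error for every $j\le k$. Consequently,
\begin{equation}\label{eq:joint}
\min_{R\in\cR}R(\Omega)\le(N+|E|)\log q .
\end{equation}

\emph{The cost of superposition.} Let $R\in\cP(\cU_k,H_k)$ and write $\Delta:=|D_k|$. For each $e\in E$, every $\Delta$-subset of $G\cup(D_k+e)$ is a residual set. Using the subset $D_k+e$, and then averaging over all these subsets, we obtain
\[
R(D_k+e)\ge H_k,\qquad R(G)+R(D_k+e)\ge\frac{N+\Delta}{\Delta}H_k .
\]
Each element of $E$ lies in $D_k+e$ for exactly $\Delta$ values of $e$. Averaging over $e$ gives
\[
R(E)\ge\frac{|E|}{\Delta}H_k,\qquad R(G)+\frac{\Delta}{|E|}R(E)\ge\frac{N+\Delta}{\Delta}H_k .
\]
Add $1-\Delta/|E|\ge0$ times the first inequality to the second. The result is
\begin{equation}\label{eq:sep}
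R(\Omega)\ge\frac{N+|E|}{\Delta}H_k=(N+|E|)\left(\frac a{a+1}\right)^d\frac{n_k}{s_k}\log q .
\end{equation}
Summing \eqref{eq:sep} over $k$ and comparing with \eqref{eq:joint} proves the proposition.
\end{proof}

To finish Theorem~\ref{thm:K}, take $d=K$ and $s_k=a^k$ for $k\ge1$, with $a\ge2$. Proposition~\ref{prop:code} gives $\rsum\ge(a/(a+1))^K\,K(1-1/a)$, which tends to $K$ as $a\to\infty$.

It remains to prove \eqref{eq:lower}. Since $\rsum\ge1$ and $\ln\ln16>1$, any bounded range of $m$ can be handled by increasing $C$. So assume that $m$ is large, and put
\[
u:=\lceil\ln m\rceil,\qquad d:=\lceil2\log(u+1)\rceil,\qquad a:=du,\qquad
Z:=\left\lfloor\frac m{(a+1)^{2d}}\right\rfloor .
\]
Then $2d\ln(a+1)=O((\ln\ln m)^2)$, and in particular $Z\ge1$. Starting from $s_0=0$, define
\[
s_k:=\min\bigl\{Z,\ \lfloor(1+1/u)(s_{k-1}+1)\rfloor\bigr\},
\]
and stop at the first index $K$ with $s_K=Z$. The sequence is strictly increasing.

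For $1\le k<K$ we have $s_k+1>(1+1/u)(s_{k-1}+1)$, so $(1+1/u)^{K-1}\le Z\le m$. As $\ln(1+1/u)\ge1/(u+1)$, this gives
\[
K\le1+u(u+1)\le(u+1)^2\le2^d\le\binom{2d}{d},
\]
and Proposition~\ref{prop:code} applies. For $s_{k-1}<j\le s_k$ we have $s_k\le(1+1/u)j$. Hence
\[
\sum_{k=1}^K\frac{s_k-s_{k-1}}{s_k}\ge\frac u{u+1}\sum_{j=1}^Z\frac1j
\ge\Bigl(1-\frac1u\Bigr)\ln(Z+1)
\ge\Bigl(1-\frac1u\Bigr)\bigl(\ln m-2d\ln(a+1)\bigr).
\]
Also, $(a/(a+1))^d\ge1-d/(a+1)\ge1-1/u$. Therefore
\[
\rsum\ge\Bigl(1-\frac2u\Bigr)\bigl(\ln m-2d\ln(a+1)\bigr)\ge\ln m-2-2d\ln(a+1).
\]
This proves \eqref{eq:lower} and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:matroid}}

As in \cite{YZ,JML}, we prove each supporting inequality of $\Rsup$ by a chain of subset entropy inequalities. Here the chain is a nested sequence of random independent sets, built from the principal partition of the matroid \cite{Fuj}. We use two classical facts.
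\begin{itemize}
\item (Edmonds \cite{Edm}) If $x\ge0$ and $x(V)$ is at most the rank of $V$ for every subset $V$ of a matroid, then some random independent set contains each element $l$ with probability $x_l$.
\item (Shearer's inequality; see \cite{MT}) If a random subset $B'$ of a fixed set $B$ contains each element of $B$ with probability at least $p$, then $\E\,H(X_{B'}\mid Y)\ge p\,H(X_B\mid Y)$ for any random variable $Y$. The expectation is over the choice of $B'$.
\end{itemize}

The polyhedron $\Rsup$ lies in the nonnegative orthant and is closed under increasing coordinates. A nonnegative tuple outside it is therefore strictly separated from it by a weight vector $\lambda\ge0$, and a small increase makes all the weights positive. So it suffices to fix $\lambda>0$ and find numbers $t_1,\ldots,t_K$ such that
\begin{equation}\label{eq:goal}
\min_{R'\in\Rsup}\langle\lambda,R'\rangle\le\sum_{k=1}^Kt_kH_k\le\langle\lambda,R\rangle
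\qquad\text{for all }R\in\cR .
\end{equation}

\emph{The numbers $t_k$.} Let $\Omega'$ be the set of elements of rank one, and work in the matroid restricted to $\Omega'$. Start with $F_0=\emptyset$. As long as $F_{j-1}\ne\Omega'$, choose $F_j\supsetneq F_{j-1}$ to maximize
\[
\frac{\lambda(F_j\setminus F_{j-1})}{\rk(F_j)-\rk(F_{j-1})},
\]
and let $\eta_j$ be the maximum. Since $\lambda>0$, each $F_j$ is a flat, so the denominators are positive. The process ends with $F_p=\Omega'$. We have $\eta_1\ge\cdots\ge\eta_p$, because $\eta_{j+1}>\eta_j$ would make $F_{j+1}$ a better choice at step $j$.

Put $E_j:=F_j\setminus F_{j-1}$ and $r_j:=\rk(F_j)-\rk(F_{j-1})$. Let $\mathsf M_j$ be the matroid on $E_j$ with rank function $V\mapsto\rk(F_{j-1}\cup V)-\rk(F_{j-1})$, and let $\mathsf M'$ be the direct sum of the $\mathsf M_j$. Every independent set of $\mathsf M'$ is independent in the original matroid. Define $x_l:=\lambda_l/\eta_j$ for $l\in E_j$. By the choice of $F_j$, the vector $x$ satisfies the rank inequalities of $\mathsf M'$, and $x(E_j)=r_j$.

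On $[\eta_p,\infty)$, the function
\[
\psi(t):=\sum_{j=1}^pr_j\min\{1,\eta_j/t\}
\]
decreases continuously and strictly from $\rk(\Omega)$ to $0$. Define $t_k$ by $\psi(t_k)=k$. Then $t_1>\cdots>t_K\ge\eta_p$. For $l\in E_j$, put
\[
x^{(k)}_l:=x_l\min\{1,\eta_j/t_k\}.
\]
Then $x^{(k)}\le x$, $x^{(k)}(\Omega')=k$, and $t_kx^{(k)}_l\le\lambda_l$.

\emph{The first inequality in \eqref{eq:goal}.} Let $F$ be the union of the parts $E_j$ with $\eta_j>t_k$. It is one of $F_0,\ldots,F_{p-1}$, and the equation $\psi(t_k)=k$ reads
\[
k=\rk(F)+\lambda(\Omega'\setminus F)/t_k .
\]
In particular $k>\rk(F)$. Give rate $H_k/(k-\rk(F))$ to each encoder in $\Omega'\setminus F$, and rate zero to the others. A residual set of $\cU_k$ has rank at least $k$, so it has at least $k-\rk(F)$ elements in $\Omega'\setminus F$. This tuple thus lies in $\cP(\cU_k,H_k)$, and its weighted sum is $t_kH_k$. Adding these tuples over $k$ proves the first inequality.

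\emph{A chain of random independent sets.} We construct random sets $B_K\supset\cdots\supset B_1$, independent in $\mathsf M'$, such that
\begin{equation}\label{eq:marg}
|B_k|=k,\qquad \Pr\{l\in B_k\}=x^{(k)}_l .
\end{equation}
To obtain $B_K$, apply Edmonds' theorem to $x^{(K)}$ in the rank-$K$ truncation of $\mathsf M'$. The resulting set has size at most $K$ and mean size $K$, so its size is $K$.

Suppose that $B_{k+1}$ has been constructed. For $l\in E_j$, put
\[
\pi_l:=\frac{x_l^{(k)}}{x_l^{(k+1)}}=\frac{\min\{1,\eta_j/t_k\}}{\min\{1,\eta_j/t_{k+1}\}}\in\Bigl[\frac{t_{k+1}}{t_k},\,1\Bigr].
\]
We claim that $\sum_{l\in B_{k+1}}(1-\pi_l)=1$ almost surely. If $\eta_j>t_{k+1}$, then $|B_{k+1}\cap E_j|$ is at most $r_j$ and has mean $r_j$, so it equals $r_j$. The number of elements of $B_{k+1}$ in all the other parts together is then also constant. The value $\pi_l$ is constant on each part, and it equals $t_{k+1}/t_k$ on all those other parts. The sum is therefore constant. Its mean is $x^{(k+1)}(\Omega')-x^{(k)}(\Omega')=1$, which proves the claim.

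We may thus form $B_k$ by deleting exactly one element of $B_{k+1}$, choosing $l$ with probability $1-\pi_l$, using fresh randomness. This preserves \eqref{eq:marg}. Each element of $B_{k+1}$ survives with conditional probability at least $t_{k+1}/t_k$.

\emph{The second inequality in \eqref{eq:goal}.} Since $\rk(\Omega)\ge N+K$, we can choose an $N$-set $A$, as a function of $B_K$, that is disjoint from $B_K$ and makes $A\cup B_K$ independent. Then $A\cup B_k\in\cU_k$ for every $k$. Take a code for $R\in\cR$, and define
\[
f_k:=\E\,H(X_{B_k}\mid X_A,S^n_{[k-1]}),\qquad g_k:=\E\,H(X_{B_k}\mid X_A,S^n_{[k]}),
\]
where the expectations are over the random sets. Lemma~\ref{lem:peel}(a) gives $f_k\ge nH_k+g_k-n\delta$. Shearer's inequality, applied conditionally on $(A,B_{k+1})$, gives $t_kg_k\ge t_{k+1}f_{k+1}$ for $k<K$. Finally, $t_1x^{(1)}_l\le\lambda_l$ and $g_K\ge0$. Hence
\[
n\sum_l\lambda_l(R_l+\epsilon)\ge\sum_l\lambda_lH(X_l)\ge t_1f_1\ge n\sum_{k=1}^Kt_k(H_k-\delta).
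\]
Divide by $n$, let $n\to\infty$, and then let $\epsilon\to0$. This proves \eqref{eq:goal} and the theorem. \qed

\section{Concluding Remarks}\label{sec:con}

The proof of \eqref{eq:upper} uses only the cut-set inequalities. Thus, in every S-MDC system, the minimum sum rate lies between the cut-set bound and the sum rate of superposition coding, and these two differ by a factor of at most $1+\ln m$. Both extremes occur when this interval is essentially as wide as possible. In the symmetrical system with unit source entropies, the cut-set bound is $L$, while the optimum is the superposition value $L(1+\frac12+\cdots+\frac1m)$ \cite{BLLLM}. In the systems that prove \eqref{eq:lower}, the calculation leading to \eqref{eq:sep}, with $k=K$ and $\sigma_K$ in place of $H_K$, shows that the joint code is within a factor $(1+1/a)^d=1+o(1)$ of the cut-set bound.

Those systems do not need an unusually large number of decoders. They have $O((\ln m)^2)$ sources, and each access family has at most $m$ minimal sets. For $N=0$, the logarithmic law also holds on arbitrary single-source networks, as Appendix~\ref{app:network} shows.

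Several questions remain. The bounds in Theorem~\ref{thm:main} differ by $O((\ln\ln m)^2)$, and we do not know the second-order term. Theorem~\ref{thm:matroid} gives a sufficient condition for exact optimality, not a characterization. Finally, our eavesdropper is described by a threshold. For an arbitrary family of eavesdroppers, even the single-level problem contains general secret sharing, and we have not determined the worst-case loss.

\appendix

\section{Proofs of Lemmas~\ref{lem:single} and~\ref{lem:peel}}\label{app:entropy}

The difference between the two conditional entropies in Lemma~\ref{lem:peel}(a) is
\[
I(X_D;S_k^n\mid X_A,S^n_{[k-1]})=H(S_k^n\mid X_A,S^n_{[k-1]})-H(S_k^n\mid X_{A\cup D},S^n_{[k-1]}).
\]
The sources are independent of one another and jointly independent of $X_A$, so the first term on the right is $nH_k$. Since $A\cup D\in\cU_k$, Fano's inequality bounds the second term by $n\delta$. This proves (a).

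For (b), let $D=U\setminus A$ be a residual set of $\cU_k$. Then $A\cup D\in\cU_j$ for all $j\le k$. Summing (a) over these $j$ gives
\[
n\sum_{l\in D}(R_l+\epsilon)\ge H(X_D\mid X_A)\ge n\sigma_k-nk\delta .
\]
Dividing by $n$ and letting $n\to\infty$ and $\epsilon\to0$ gives $R(D)\ge\sigma_k$. Lemma~\ref{lem:single} is the case $K=1$. \qed

\section{Layered Multicast over General Networks}\label{app:network}

Consider a directed acyclic network in which one node holds $S_1,\ldots,S_K$ and each sink demands an initial segment of the sources. There is no secrecy constraint. Suppose that $m\ge2$ edges have finite capacity and that any other edges are unlimited. Coding across the layers $S_k$ is known to help on some networks; see, for example, \cite{DSW}. The following corollary determines its largest possible benefit.

\begin{coro}
If the demands can be met by some network code, then they can be met by a separate multicast code for each source after all finite capacities are multiplied by $\ln m+\ln(1+\ln m)+2$. For every $m\ge16$, some network requires a factor of at least $\ln m-C(\ln\ln m)^2$.
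\end{coro}

\begin{proof}
Let $R_l$ be the capacity of the $l$th finite edge. Every cut between the source node and a sink that demands $S_k$ has capacity at least $\sigma_k$. Define $R^{(k)}$ by \eqref{eq:alloc} and \eqref{eq:phi}. A cut of finite capacity has at most $m$ edges, so the argument of Sec.~\ref{sec:upper} shows that each such cut has capacity at least $H_k$ under $R^{(k)}$. By the multicast theorem \cite{ACLY}, a source can be delivered to a set of sinks when all their cuts have capacity at least its entropy. Thus $S_k$ can be delivered using the capacities $R^{(k)}$. The bound on $\sum_kR_l^{(k)}$ is the one proved in Sec.~\ref{sec:upper}.

For the second statement, take the $(m,0)$ system that proves \eqref{eq:lower}. Join the source node to one intermediate node for each encoder, with capacity equal to that encoder's rate in the joint code. For each $k$ and $U\in\cU_k$, join the nodes of $U$ by unlimited edges to a sink that demands $S_1,\ldots,S_k$. The joint code meets these demands. Any separate code for $S_k$ must use capacities in $\cP(\cU_k,H_k)$, so \eqref{eq:sep} gives the claimed factor.
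\end{proof}

\end{document}
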